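\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Oe}{\Omega_\ve}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\tta}{\tilde\tau}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Spike solutions for a crime model]{The existence and the exact stability threshold of spike solutions for a crime model in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berestycki, Mei and Wei constructed a radial spike for the crime model of Short et al.\ in a ball, and studied its radial stability for small and for large values of the rescaled reaction time. We construct spikes in general planar domains, at critical points of the Neumann Robin function and for a much wider range of diffusivities. For the diffusivities they considered, up to exponentially large ones, we then determine the linear stability for every reaction time ratio $\tau>0$ and all perturbations. In both one and two dimensions, a spike at a nondegenerate minimum of the Robin function has a single threshold $\tau_h\sim C\ve^{-2}$. It is stable below $\tau_h$, a simple pair of eigenvalues crosses the imaginary axis transversally at $\tau_h$, and it is unstable for every larger $\tau$. In particular the one-dimensional spike is not stable for all $\tau$, and its threshold is the one predicted formally for the shadow system by Kolokolnikov, Ward and Wei.
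\end{abstract}
\maketitle

\section{Introduction}

Hotspots of burglary are described in \cite{S08,S10} by the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&A_t=\ve^2\Delta A-A+PA+\alpha_0,&&x\in\Omega,\\
&\tau P_t=D\,\nabla\cdot\Big(\nabla P-2\frac PA\nabla A\Big)-PA+\gamma_0,&&x\in\Omega,\\
&\partial_nA=\partial_nP=0,&&x\in\partial\Omega .
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$, $N=1,2$, is a smooth bounded domain, $A$ is the attractiveness, $P$ is the density of criminals, and $\alpha_0,\gamma_0$ are positive constants. The parameter $\ve$ is small and $D=D(\ve)$ is large. The steady states do not depend on the reaction time ratio $\tau>0$, but their stability does.

Let us recall what is known about spikes. Kolokolnikov, Ward and Wei \cite{KWW} used matched asymptotics to obtain one-dimensional patterns and planar quasi-equilibria. For $N=1$ they derived a nonlocal eigenvalue problem (NLEP) and found no Hopf bifurcation for $\tau=O(\ve^{-1})$. For the shadow system $D=\infty$ they found one, formally, at $\tau$ of order $\ve^{-2}$. Tse and Ward \cite{TW} continued the asymptotic analysis. Berestycki, Wei and Winter \cite{BWW} proved the existence of multiple spikes in an interval for $D$ of order $\ve^{-2}$.

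The work closest to ours is that of Berestycki, Mei and Wei \cite{BMW}. They assume that $\Omega$ is a ball, that $\ve^{2N}D\to\infty$ and that $\ve^N\tau=O(1)$. They construct a radial spike and study radial perturbations through the limiting NLEP. For small $\ve^N\tau$ they obtain stability. For large $\ve^N\tau$ they obtain stability if $N=1$ and instability if $N=2$, so that in the plane there is at least one Hopf point. They leave open the intermediate values of $\tau$ and general domains, and suggest that for $N=1$ the spike is stable for all $\tau$. We address these three questions.

We use the following change of variables. For $\xi\in\Omega$ and $b>0$, put $y=(x-\xi)/\ve\in\Oe:=(\Omega-\xi)/\ve$, $A=\alpha_0u/b$ and $P=vu^2$. Then \eqref{sys} becomes
\begin{equation}\label{uv}
u_t=\Delta u-u+vu^3+b,\qquad \sigma(vu^2)_t=d\,\nabla\cdot(u^2\nabla v)-vu^3+\kappa b
\end{equation}
with Neumann conditions, where
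\[
\sigma=\frac{\tau b}{\alpha_0},\qquad d=\frac{Db}{\alpha_0\ve^2},\qquad \kappa=\frac{\gamma_0}{\alpha_0}.
\]
Let $w$ be the positive radial decaying solution of $\Delta w-w+w^3=0$ in $\R^N$, and let $I_k=\int_{\R^N}w^k$. Let $G(x,\xi)$ be the Neumann Green function, with $-\Delta_xG=\delta_\xi-1/|\Omega|$ and $\int_\Omega G\,dx=0$. Its regular part is $H$, and $\cR(\xi)=H(\xi,\xi)$ is the Robin function.

\begin{thm}\label{T1}
Fix $\delta>0$ and assume one of the following.
\begin{itemize}
\item[(a)] $N=2$, $D\ge\ve^{-1-\delta}$, $\ve\log D\to0$, and $\mathcal O\Subset\Omega$ is an open set with $\nabla\cR\neq0$ on $\partial\mathcal O$ and $\deg(\nabla\cR,\mathcal O,0)\ne0$.
\item[(b)] $N\in\{1,2\}$, $\Omega=B_R$ and $D\ge\ve^{-\delta}$.
\end{itemize}
Then for small $\ve$ the system \eqref{sys} has a positive steady state such that, uniformly in $\Omega$,
\[
A_\ve=(1+o(1))\Big(\alpha_0+\frac{\gamma_0|\Omega|}{I_3\,\ve^N}\,w\Big(\frac{x-\xi_\ve}\ve\Big)\Big),\qquad P_\ve=w^2\Big(\frac{x-\xi_\ve}\ve\Big)+o(1).
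\]
In case (a), $\xi_\ve\in\mathcal O$ and $\nabla\cR(\xi_\ve)\to0$. In case (b), $\xi_\ve=0$ and the solution is radial.
\end{thm}

Case (a) applies near every nondegenerate critical point of $\cR$. It also applies in every planar domain that is not doubly connected. Indeed, reflection across the boundary shows that $\nabla\cR$ points outward near $\partial\Omega$, so its total degree is the Euler characteristic of $\Omega$.

A steady state is \emph{stable} if all eigenvalues of the linearization have negative real part, and \emph{unstable} if one has positive real part. We say that it has the \emph{Hopf threshold} $\tau_h$ if:
\begin{itemize}
\item it is stable for all $\tau\in(0,\tau_h)$ and unstable for all $\tau\in(\tau_h,\infty)$;
\item at $\tau=\tau_h$ the only eigenvalues with $\re\lambda\ge0$ are an algebraically simple pair $\pm i\omega_h\neq0$, and $d\re\lambda/d\tau>0$ there.
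\end{itemize}
For the stability theorems we assume
\begin{equation}\label{D}
\liminf_{\ve\to0}\ve^{2N}D>0,\qquad \ve\log D\to0 .
\end{equation}

\begin{thm}\label{T2}
Let $N=2$ and assume \eqref{D}. Let $(A_\ve,P_\ve)$ be the solution constructed in Theorem \ref{T1}, and suppose that $\xi_\ve$ tends to a nondegenerate critical point $\xi_0$ of $\cR$. Let $\ve$ be small.
\begin{itemize}
\item[(i)] If $\xi_0$ is not a local minimum, the spike is unstable for every $\tau>0$.
\item[(ii)] If $\xi_0$ is a local minimum, the spike has a Hopf threshold, and
\[
\ve^2\tau_h\to\tta_*\gamma_0|\Omega|/I_2,\qquad \omega_h\to\omega_* ,
\]
where $\tta_*,\omega_*>0$ are the universal constants of Proposition \ref{NL}.
\end{itemize}
\end{thm}

Part (ii) applies to the radial spike in a disc, where $2\pi\cR=-\log(R^2-|\xi|^2)+|\xi|^2/R^2+\text{const}$.

\begin{thm}\label{T3}
Let $\Omega=(-R,R)$ and assume \eqref{D}. For small $\ve$ the spike of Theorem \ref{T1}(b) has a Hopf threshold, and
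\[
\ve^2\tau_h\to\frac{24-\pi^2}{36\pi^2}\,\frac{\gamma_0^3R^2}{\alpha_0^2},\qquad \frac{\omega_h^2}{\ve}\to\frac{36\pi^2\alpha_0^2}{(24-\pi^2)\gamma_0^2R}.
\]
\end{thm}

In Theorems \ref{T2}(ii) and \ref{T3}, for any fixed $K$ there are exactly two unstable eigenvalues when $\tau_h<\tau\le K\ve^{-2}$. If $\Omega$ is a ball and only radial perturbations are allowed, both statements hold without the condition $\ve\log D\to0$. They therefore cover the whole setting of \cite{BMW}.

Thus the suggestion in \cite{BMW} is correct for $\tau=O(\ve^{-1})$, but fails for the full system at $\tau$ of order $\ve^{-2}$. The constant in Theorem \ref{T3} is $0.03977\ldots$, and the value stated in \cite{KWW} for the shadow system on a domain of length one is $0.039759$. (The even problem on $(-1,1)$ is the Neumann problem on $(0,1)$.) The prediction of this bifurcation is due to \cite{KWW}. We prove it for finite $D$ and show that stability changes nowhere else. Our stability statements are spectral: we do not construct periodic orbits, and we do not treat stability for $D\ll\ve^{-2N}$.

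The existence proof is a Lyapunov--Schmidt reduction, as in \cite{BWW}. The diffusion coefficient $u^2$ varies by a factor $\ve^{-2N}$. We handle this with a multiplier that gives unweighted $L^2$ bounds for the flux (Lemma \ref{Lm}). Spectral representations of NLEP characteristic functions appear in \cite{dGK} and in the recent classification \cite{CKW}. The latter concerns one space dimension and one nonlocal term with a constant coefficient, and uses explicit spectral weights. In the plane these are not available, and we use moment inequalities instead. Counting eigenvalues by continuation in $\tau$ follows \cite{Dan}.

Section 2 contains the linear estimates and Section 3 treats the NLEP. Theorem \ref{T1} is proved in Section 4. Section 5 reduces the eigenvalue problem to a finite-dimensional one. Sections 6 and 7 treat $\tau=O(\ve^{-2})$ in two and one dimensions, and Section 8 treats all larger $\tau$.

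\section{Linear estimates}

Throughout, $r=|y|$ and $\ell=|\log\ve|$. We write $a\preceq a'$, or $a=O^*(a')$, if $|a|\le C\ell^Ca'$ with $C$ independent of $\ve$ and $\tau$. Integrals in $y$ are over $\Oe$, except that those involving only $w$ and $L_0$ are over $\R^N$. The point $\xi$ stays in a compact subset of $\Omega$, and $b\asymp\ve^N$, so that $d\asymp D\ve^{N-2}$.

We recall the following facts \cite{Kw,NT}. One has $w\asymp(1+r)^{(1-N)/2}e^{-r}$, and $|w'|\asymp w$ for $r\ge1$. The operator $L_0=\Delta-1+3w^2$ has one positive eigenvalue $\mu_0$, which is simple and has a positive radial eigenfunction $Z_0$. Its kernel is spanned by $Z_j=\partial_jw$, $1\le j\le N$, and the rest of its spectrum lies in $(-\infty,-s_0]$ for some $s_0>0$. With $w_0=\frac12(w+y\cdot\nabla w)$,
\begin{equation}\label{id}
\begin{gathered}
L_0w=2w^3,\qquad L_0w_0=w,\qquad I_1=I_3,\qquad I_4=\tfrac4{4-N}I_2,\\
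\int w^kw_0=\Big(\frac12-\frac N{2k+2}\Big)I_{k+1}.
\end{gathered}
\end{equation}

Let $\beta=b+O(b^3)$ solve $\beta-\beta^3=b$. By the implicit function theorem, $\Delta u-u+u^3+b=0$ has a radial solution $\beta+\hat w$, with $\hat w\in H^2(\R^N)$ smooth in $b$ and equal to $w$ at $b=0$. The function $\hat w$ is positive and decreasing, and $\hat w+|\hat w'|\le Ce^{-r/2}$. Fix $r_0$ with $B_{3r_0}(\xi)\subset\Omega$. Let $\chi$ be a smooth nonincreasing function of $\ve r$, equal to $1$ for $\ve r\le r_0$ and to $0$ for $\ve r\ge2r_0$. Our approximate solution is
\[
W(y)=\beta+\chi(2y)\hat w(y).
\]
It solves the same equation up to $O(e^{-c/\ve})$ and equals $\beta$ for $\ve r\ge r_0$. Moreover
\begin{equation}\label{W}
\begin{gathered}
W=(1+o(1))(w+b),\qquad \|W-w\|_{C^1}\le Cb,\\
\int W\le C,\qquad \int\frac{W-\beta+|\nabla W|}W\preceq1 .
\end{gathered}
\end{equation}
Errors $O(e^{-c/\ve})$ will be absorbed into $O(1/D)$. In the radial statements with no upper bound on $D$, the bounds for $\|u-W\|_*$ and $\psi_0$ below acquire an extra term $e^{-c/\ve}$, which plays no role.

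We use the norms
\[
\|\phi\|_*=\sup|\phi|/W,\qquad \|F\|_{**}=\sup_{y_0}\|F/W\|_{L^2(B_1(y_0)\cap\Oe)},
\]
and the space
\[
\cH=\Big\{\varphi\in H^1(\Oe):\int_{B_1}\varphi=0\Big\},\qquad\|\varphi\|=\ve^{N/2-1}\|\nabla\varphi\|_2=\|\nabla_x\varphi\|_{L^2(\Omega)} .
\]
The dual norm is $\|\cdot\|'$. For $\varphi\in\cH$,
\begin{equation}\label{Poi}
\sup_{y_0}\|\varphi\|_{L^2(B_1(y_0)\cap\Oe)}\preceq\|\varphi\|,\qquad \|\varphi\|_{L^2(B_{2\ell^2})}\preceq\|\nabla\varphi\|_2 .
\end{equation}
For $N=1$ this is elementary. For $N=2$ it follows from the embedding $H^1(\Omega)\subset L^p(\Omega)$, whose norm is $O(\sqrt p)$, with $p=\ell$. Summing over unit balls gives
\[
\int W|\varphi|\preceq\|\varphi\|,\qquad\int W|\varphi\tilde\varphi|\preceq\|\varphi\|\|\tilde\varphi\|,\qquad\|\varphi\|_2\preceq\ve^{-N/2}\|\varphi\|.
\]
We use these bounds without comment.

\begin{lem}\label{Ls}
Let $\re\lambda\ge-1/\ell$. All problems below have Neumann conditions.

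(a) If $(1+\lambda-\Delta)\phi=F$, then $\|\phi\|_*\preceq(1+|\lambda|)^{-1/2}\|F\|_{**}$ and $\|\nabla\phi\|_{**}+\|\nabla^2\phi\|_{**}\preceq\|F\|_{**}$.

(b) If also $\lambda\preceq1$, the problem
\[
(L_0-\lambda)\phi+\psi_0w^3=F+\sum_{j=1}^Nc_jZ_j,\qquad\int\phi Z_k=0\quad(0\le k\le N)
\]
has a unique solution $(\phi,\psi_0,c)$ with $\psi_0$ constant, and
\[
\|\phi\|_*+\|\nabla\phi\|_{**}+\|\nabla^2\phi\|_{**}+|\psi_0|+|c|\preceq\|F\|_{**}.
\]
\end{lem}

\begin{proof}
(a) We use the Agmon weight $\eta=e^{-(1-2/\ell)|y-y_0|}$ and test with $\eta^2\bar\phi$. The real part gives
\[
\|\nabla(\eta\phi)\|_2^2+\ell^{-1}\|\eta\phi\|_2^2\le\|\eta F\|_2\|\eta\phi\|_2.
\]
The full identity then gives $(1+|\lambda|)\|\eta\phi\|_2\preceq\|\eta F\|_2$, and hence $\|\eta\Delta\phi\|_2\preceq\|\eta F\|_2$. Next, $\|\eta w\|_2\preceq e^{-(1-2/\ell)|y_0|}\preceq W(y_0)$, so $\|\eta F\|_2\preceq W(y_0)\|F\|_{**}$. We conclude by local $H^2$ estimates and the local inequality $\|\phi\|_\infty^2\le C\|\phi\|_{L^2}\|\phi\|_{H^2}$.

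(b) Add to $\phi$ the solution of (a). The sum $\phi_1$ solves the same equation with a new right side $F_1$, and $\|F_1\|_2+\sum_k|\int\phi_1Z_k|\preceq\|F\|_{**}$. Testing with the $Z_k$ gives
\[
|\psi_0|+|c|\preceq\|F\|_{**}+e^{-c/\ve}\|\phi_1\|_{H^1}.
\]
By the spectral facts above and localization with $\chi$,
\[
\int|\nabla\phi_1|^2+(1-3w^2)|\phi_1|^2\ge c\|\phi_1\|_{H^1}^2-C\sum_k\Big|\int\phi_1Z_k\Big|^2 .
\]
Testing with $\bar\phi_1$ therefore gives $\|\phi_1\|_{H^1}\preceq\|F\|_{**}$. So $\|w^2\phi\|_{**}\preceq\|F\|_{**}$, and (a) gives the estimate. Existence follows from the Fredholm alternative.
\end{proof}

For the second equation we introduce a radial weight $m$. It equals a large constant $m_0$ on $B_1$, satisfies $m'=r^{1-N}W^{-2}$ for $1<r<\ell^2$, and is constant for $r\ge\ell^2$. Since $W$ is nonincreasing and $|W'|\le CW$, we have $1\preceq mW^2\preceq1$. By \eqref{Poi}, for $\Theta\in\cH$,
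\begin{equation}\label{mT}
\|W^2\nabla(m\Theta)\|_2\preceq\|\nabla\Theta\|_2,\qquad\|m\Theta\|\preceq\ve^{-2N}\|\Theta\| .
\end{equation}
Every $\psi\in H^1(\Oe)$ can be written uniquely as $\psi_0+m\Theta$ with $\psi_0$ constant and $\Theta\in\cH$. Put
\[
a_z(\psi,\varphi)=d\int u^2\nabla\psi\cdot\nabla\varphi+\int(u^3+zu^2)\psi\varphi .
\]

\begin{lem}\label{Lm}
Let $\|u-W\|_*\le\ve^{\delta'}$ for some fixed $\delta'>0$. Then
\begin{equation}\label{coer}
\|\nabla\Theta\|_2^2\preceq\re\int u^2\nabla(m\Theta)\cdot\nabla\bar\Theta\qquad(\Theta\in\cH).
\end{equation}
Suppose that $\re z\ge0$, or that $|z|\le\ve^{-3/4}$ and $D\ge c\ve^{-2N}$. Then the problem $a_z(m\Theta,\cdot)=g$ on $\cH$ has a unique solution, and $\|\Theta\|\preceq\|g\|'/D$.
\end{lem}

\begin{proof}
By the choice of $m'$,
\[
\re\int W^2\nabla(m\Theta)\cdot\nabla\bar\Theta=\int mW^2|\nabla\Theta|^2+\frac12\int_{S^{N-1}}\big(|\Theta(\ell^2e)|^2-|\Theta(e)|^2\big)\,de .
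\]
The last term is at least $-C\int_{B_1}|\nabla\Theta|^2$, which is absorbed when $m_0$ is large. By \eqref{mT}, replacing $W$ by $u$ costs $O^*(\ve^{\delta'})\|\nabla\Theta\|_2^2$. This proves \eqref{coer}.

We have $d\|\nabla\Theta\|_2^2\asymp D\|\Theta\|^2$. The remaining terms of $a_z(m\Theta,\bar\Theta)$ have nonnegative real part if $\re z\ge0$, and in any case the term with $z$ is $O^*(|z|\ve^{-N})\|\Theta\|^2$. The Lax--Milgram theorem applies.
\end{proof}

The following test functions measure the force on the spike.

\begin{lem}\label{Ld}
There are functions $\Gamma_1,\dots,\Gamma_N\in\cH$, and numbers $k_1\asymp1$ and $p_\ve$ with $c\ve^{N-1}\le p_\ve\preceq\ve^{N-1}$, such that:
\begin{itemize}
\item[(a)] $\Gamma_j=-p_\ve\partial_{\xi_j}G+\frac12p_\ve\partial_j\cR(\xi)$ for $\ve r\ge r_0$, and $\int\Gamma_j=\frac12p_\ve|\Oe|\partial_j\cR(\xi)$. Also $\Gamma_j$ is orthogonal to radial functions supported in $\ve r\le r_0$.
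\item[(b)] $\|\Gamma_j\|_\infty+\|\nabla\Gamma_j\|_2+\ve\|\Gamma_j\|_1\preceq1$, and $\int\partial_j(W^2)\Gamma_i=k_1\delta_{ij}+O^*(\ve^2)$.
\item[(c)] For all $\psi\in H^1(\Oe)$,
\[
\int W^3\partial_jW\,\psi=\int W^2\nabla\Gamma_j\cdot\nabla\psi+O^*(\ve^2)\|W^2\nabla\psi\|_2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $q(r)y_j/r$ solve $\nabla\cdot(W^2\nabla(q\,y_j/r))=W^3\partial_jW$ in $\R^N$, with $q(0)=0$ and $r^{N-1}q$ equal to a constant $p$ for $\ve r\ge r_0$. For $N=1$ this is a quadrature, and for $N=2$ it is the decaying finite-energy solution. Since $\nabla\cdot(W^2\nabla y_j)=2W\partial_jW$, comparison on $\{y_j>0\}$ gives $0\le q\le Cr$. The radial equation integrates to
\[
W^2r^{1-N}(r^{N-1}q)'=\int_r^\infty W|W'|\Big(W^2+2(N-1)\frac qs\Big)ds .
\]
Hence
\[
\frac{W^4-\beta^4}{4W^2}\le r^{1-N}(r^{N-1}q)'\le C\Big(1-\frac{\beta^2}{W^2}\Big).
\]
It follows that $q\ge c$ on $[1,2]$, that $c\le p\preceq1$, that $q\preceq(1+r)^{1-N}$, and that $\|\nabla(q\,y_j/r)\|_2\preceq1$.

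Set $p_\ve=|S^{N-1}|\,p\,\ve^{N-1}$, with $|S^0|=2$, and
\[
\Gamma_j=-q\,y_j/r-p_\ve\big(\partial_{\xi_j}H(x,\xi)-\tfrac12\partial_j\cR(\xi)\big).
\]
The bracket is harmonic in $x$ and vanishes at $x=\xi$. For $N=1$ it vanishes identically, because $H=(x^2+\xi^2)/(4R)+\text{const}$ on $(-R,R)$. Now (a) follows from oddness, the mean value property and $\int_\Omega\partial_{\xi_j}G\,dx=0$. Part (b) holds with $k_1=\frac2N\int W|W'|q$. In (c) we integrate by parts. The boundary terms cancel since $\partial_n\Gamma_j=0$. What remains is $p_\ve\int(W^2-\beta^2)\nabla\partial_{\xi_j}H\cdot\nabla\psi$, and $p_\ve\nabla_y\partial_{\xi_j}H\preceq\ve^2$.
\end{proof}

\section{A nonlocal eigenvalue problem}

The NLEP of \cite{KWW,BMW} is
\[
L_0\phi-\frac3{1+\tta\lambda}\frac{\int w^2\phi}{I_3}w^3-\frac{2\tta\lambda}{1+\tta\lambda}\frac{\int w\phi}{I_2}w^3=\lambda\phi,\qquad \tta=\frac{\sigma I_2}{I_3}.
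\]
Let $R_\lambda=(L_0-\lambda)^{-1}$ on radial functions, and define
\[
\Phi_\lambda=(1-\lambda/\mu_0)(w+\lambda R_\lambda w),\qquad\Psi_\lambda=-2(1-\lambda/\mu_0),
\]
\[
f(\lambda)=(\mu_0-\lambda)\Big(1+\frac{3\lambda}{I_3}\langle w^2,R_\lambda w\rangle\Big),\qquad h(\lambda)=\frac{\mu_0-\lambda}{I_2}\langle w,R_\lambda w\rangle .
\]
These are analytic for $\re\lambda>-s_0$. We have $(L_0-\lambda)\Phi_\lambda+\Psi_\lambda w^3=0$, $\int\Phi_\lambda Z_0=\int wZ_0$, and
\begin{equation}\label{fh}
\int(w^3\Psi_\lambda+3w^2\Phi_\lambda)=\frac{I_3}{\mu_0}f(\lambda),\qquad\int(w^2\Psi_\lambda+2w\Phi_\lambda)=\frac{2I_2}{\mu_0}\lambda h(\lambda).
\end{equation}
The characteristic function of the NLEP is therefore
\[
\cF(\lambda,\tta)=f(\lambda)+2\tta\lambda^2h(\lambda).
\]

\begin{prop}\label{NL}
(a) Let $N=1$. Then $f=3+2\lambda$ and $h=\frac34+\frac{\pi^2}{48}\lambda+O(\lambda^2)$. Also $\re h\ge\frac34$ on the imaginary axis, and $\cF\ne0$ for $\re\lambda\ge0$ and all $\tta\ge0$.

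(b) Let $N=2$. Then $h(0)=0<h'(0)$, and there are $\tta_*,\omega_*>0$ with the following properties. In $\re\lambda\ge0$, the function $\cF$ has no zero for $0\le\tta<\tta_*$. For $\tta=\tta_*$ it has only the simple zeros $\pm i\omega_*$, and $d\re\lambda/d\tta>0$ there. For $\tta>\tta_*$ it has exactly two zeros, and they have positive real part.
\end{prop}

Part (a) agrees with the finding of \cite{KWW}. The new point in (b) is that the crossing is unique and transversal.

\begin{proof}
Let $\mathsf E_s$ be the spectral resolution of $-L_0$ on radial functions orthogonal to $Z_0$. On $[s_0,\infty)$ define
\[
d\nu=\frac{\mu_0+s}{sI_2}\,d\langle w,\mathsf E_sw\rangle,\qquad\rho=\frac{I_2}{I_3}\frac{d\langle w^2,\mathsf E_sw\rangle}{d\langle w,\mathsf E_sw\rangle},\qquad\nu_k=\int s^kd\nu .
\]
Since $(\mu_0-\lambda)R_\lambda=1+(\mu_0-L_0)R_\lambda$,
\begin{equation}\label{rep}
h=1-\int\frac{s\,d\nu}{s+\lambda},\qquad f=\mu_0+2\lambda-3\lambda\int\frac{s\rho\,d\nu}{s+\lambda}.
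\end{equation}
As $|\lambda|\to\infty$ in $\re\lambda\ge0$ we have $\cF=2\lambda(1+\tta\lambda)(1+o(1))$, uniformly in $\tta\ge0$. Also $\cF(0,\tta)=\mu_0$. So the number of zeros with $\re\lambda>0$ can change only at a zero $i\omega\neq0$.

Put $t=\omega^2$. Then $h(i\omega)=1-\nu_0+H_1+i\omega H_2$ and $f(i\omega)=X+i\omega Y$, where
\[
H_1=\int\frac{t\,d\nu}{s^2+t},\qquad H_2=\int\frac{s\,d\nu}{s^2+t},
\]
\[
X=\mu_0-3\int\frac{ts\rho\,d\nu}{s^2+t},\qquad Y=2-3\int\frac{s^2\rho\,d\nu}{s^2+t}.
\]

(a) Here $L_0w^2=3w^2$, as noted in \cite{KWW}, so $\mu_0=3$ and $\rho=0$. By \eqref{id} and the Appendix, $\nu_0=\frac14$ and $\nu_{-1}=h'(0)=\pi^2/48$. An imaginary zero requires $2(\frac34+H_1)=3H_2$. This is impossible, since $H_2\le\nu_{-1}<\frac12$. For $\tta=0$ the only zero is $-\frac32$.

(b) Now $h(0)=0$, so $\nu$ is a probability measure, and $h'(0)=\nu_{-1}$. In the Appendix we prove
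\begin{equation}\label{mom}
\begin{gathered}
\nu_1=\mu_0-4,\qquad\nu_{-1}\le\frac{\mu_0}6,\qquad\int\rho\,d\nu=1-\frac{\mu_0}6,\\
M:=\int s\rho^2d\nu\le\frac{8+4\nu_1-5\nu_2}{12}.
\end{gathered}
\end{equation}

\medskip\noindent{\bf Claim 1:} $M<\frac12$, $\nu_{-1}<1$, $Y\ge0.81$, and $\re f\ge2.89$ on $\re\lambda\ge0$.

From $\nu_1\nu_{-1}\ge1$ we get $\nu_1(\nu_1+4)\ge6$, so $\nu_1>1.16$. Since $\nu_2\ge\nu_1^2$, we have $0\le12M\le8+4\nu_1-5\nu_1^2$. Hence $\nu_1<2$ and $\nu_{-1}<1$. The polynomial $8+4x-5x^2$ and its products with $x$ and with $x+4$ are decreasing for $x\ge1.16$. Evaluating at $1.16$ gives
\[
M<0.493,\qquad\int s|\rho|\,d\nu\le\sqrt{M\nu_1}<0.756,\qquad\int|\rho|\,d\nu\le\sqrt{M\nu_{-1}}<0.651 .
\]
By \eqref{rep}, $\re f\ge5.16-3(0.756)>2.89$. Since $\int\rho\,d\nu<0.14$,
\[
Y\ge2-3\int\rho_+\,d\nu\ge2-\tfrac32(0.651+0.14)>0.81 .
\]

\medskip\noindent{\bf Claim 2:} The function $S(t)=YH_1-XH_2$ satisfies $S'>0$ at each of its zeros.

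At a zero, $H_2=H_1Y/X$. Differentiating under the integral signs and using this relation gives
\[
S'=\int\mathsf k\,\Big(1+\frac{3H_1}Xs\rho\Big)d\nu,\qquad\mathsf k(s)=\frac{s(X+sY)}{(s^2+t)^2}>0 .
\]
By Cauchy--Schwarz, $(\int\mathsf ks\rho\,d\nu)^2\le M\sup(s\mathsf k)\int\mathsf k\,d\nu$. So it is enough to show that
\begin{equation}\label{goal}
\tfrac92\sup_s\,(s\mathsf k)<\frac{X^2}{H_1^2}\int\mathsf k\,d\nu .
\end{equation}
Put $x=X/t$. By Cauchy--Schwarz again,
\[
\int\frac{s^2d\nu}{(s^2+t)^2}\ge H_2^2,\qquad\int\frac{s\,d\nu}{(s^2+t)^2}\ge\frac{H_1^2}{t^2\nu_{-1}} .
\]
Hence the right side of \eqref{goal} is at least $Y^3+2.89x^2$. The left side is at most
\[
\frac92\Big(\frac X{4t}+\frac{3\sqrt3\,Y}{16\sqrt t}\Big)\le1.125x+0.87\,Y\sqrt x\le1.56x+0.435Y^2 .
\]
Finally, $Y^3-0.435Y^2>0.24$ for $Y\ge0.81$, while $1.56x-2.89x^2<0.22$ for all $x$. This proves the claim.

\medskip
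We have $S(0)=-\mu_0\nu_{-1}<0$ and $S(\infty)=2$. So $S$ has exactly one zero $t=\omega_*^2$. The function $T=-f/(2\lambda^2h)$ satisfies $\im T(i\omega)=S/(2\omega|h|^2)$. Thus imaginary zeros of $\cF$ occur only at $\pm i\omega_*$, and only for $\tta_*=T(i\omega_*)=X/(2tH_1)>0$. Moreover
\[
\re T'(i\omega_*)=\frac d{d\omega}\im T(i\omega)\Big|_{\omega_*}>0.
\]
So these zeros are simple and $\re(d\lambda/d\tta)=\re(1/T')>0$. By Claim 1 there is no zero in $\re\lambda\ge0$ for $\tta=0$, and (b) follows.
\end{proof}

\section{The existence of spike solutions}

\subsection{The projected problem}
Let $b_0=I_3/(\kappa|\Omega|)$ and $b=b_1\ve^N$ with $b_1\in[b_0/2,2b_0]$. We may assume $\delta\le1$. We look for $u=W+\phi$ and $v=1+\psi_0+m\Theta$ such that
\begin{gather}
\Delta u-u+vu^3+b=\sum_{j=1}^Nc_jZ_j,\qquad\partial_nu=0,\qquad\int\phi Z_k=0\quad(0\le k\le N),\label{P1}\\
a_0(v,\varphi)=\kappa b\int\varphi\qquad(\varphi\in\cH).\label{P2}
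\end{gather}

Suppose that $\|\phi\|_*+|\psi_0|\le\ve^{\delta/2}$. By Lemma \ref{Lm}, \eqref{P2} determines $\Theta$, and $\|\Theta\|\preceq1/D$. Subtracting two such equations and using \eqref{mT} shows that $\Theta$ is Lipschitz in $(\phi,\psi_0)$ with constant $O^*(1/D)$. Equation \eqref{P1} is the problem of Lemma \ref{Ls}(b) with $\lambda=0$ and
\[
-F=3(W^2-w^2)\phi+\psi_0(u^3-w^3)+3W\phi^2+\phi^3+u^3m\Theta+O(e^{-c/\ve}).
\]
In the norm $\|\cdot\|_{**}$, this map has Lipschitz constant $O^*(\ve^{\delta/2})$ and is $O^*(1/D)$ at the origin. The contraction principle gives a unique small solution. By uniqueness it depends continuously on $(\xi,b)$, and
\begin{equation}\label{est}
\|\phi\|_*+\|\nabla\phi\|_{**}+\|\nabla^2\phi\|_{**}+|\psi_0|+\|\Theta\|\preceq1/D .
\end{equation}
In particular $\|vu^3-W^3\|_{**}\preceq1/D$. The flux $J=du^2\nabla v$ satisfies $\|J\|_2\preceq\ve^{N/2-1}$.

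\subsection{Proof of Theorem \ref{T1}}
The pair $(u,v)$ is a steady state if all $c_j$ vanish and so does
\[
c_0:=\int(vu^3-\kappa b)=I_3-\kappa b_1|\Omega|+o(1).
\]
In case (b) take $\xi=0$. The solution is radial by uniqueness, so $c_j=0$ for $j\ge1$. The intermediate value theorem gives $b_1$ with $c_0=0$.

In case (a), test \eqref{P1} with $\partial_jW$, and put $k_0=\int\partial_1w\,\partial_1W\asymp1$. The terms linear in $\phi$ are exponentially small, and the quadratic terms are $O^*(D^{-2})$. By Lemma \ref{Ld}(c) and \eqref{P2},
\[
\begin{aligned}
k_0c_j&=\int W^3\partial_jW\,v+O^*(D^{-2})\\
&=-\frac1d\int(vu^3-\kappa b)\Gamma_j+O^*\big(\ve^2D^{-1}+D^{-2}\big).
\end{aligned}
\]
We may replace $vu^3$ by $W^3=(W^3-\beta^3)+\beta^3$ within the same error. Lemma \ref{Ld}(a) then gives
\[
k_0c_j=\frac{p_\ve}{2d}(\kappa b-\beta^3)|\Oe|\,\partial_j\cR(\xi)+O^*\big(\ve^2D^{-1}+D^{-2}\big).
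\]
Since $p_\ve/d\ge c\ve/D$ and $D\ge\ve^{-1-\delta}$, the error is $o(p_\ve/d)$. So the map $(\xi,b_1)\mapsto(2dk_0c_1/p_\ve,\,2dk_0c_2/p_\ve,\,c_0)$ converges uniformly to
\[
\big(\kappa b_1|\Omega|\nabla\cR(\xi),\ I_3-\kappa b_1|\Omega|\big).
\]
This limit has nonzero degree on $\mathcal O\times(b_0/2,2b_0)$. Hence the map has a zero, at which $b_1\to b_0$ and $\nabla\cR(\xi)\to0$.

The solution is smooth by elliptic regularity. The maximum principle gives $v>0$, and then $u\ge b$. On each unit ball $u^2$ is comparable to a constant. The local boundedness estimate of De Giorgi and Moser for $m\Theta$, together with \eqref{est}, therefore gives
\begin{equation}\label{sup}
\|vu^2-W^2\|_\infty\preceq1/D .
\end{equation}
The stated asymptotics follow from \eqref{W}, \eqref{est} and \eqref{sup}.\qed

\subsection{The flux}
From now on $(u,v)$ is this steady state and $D\ge c\ve^{-2N}$. By \eqref{sup}, $v\preceq1$. Let $Q=\int(W^3-\beta^3)=I_3+o(1)$. Let $U$ be the radial solution of $\nabla\cdot(W^2\nabla U)=W^3-\beta^3$ with mean zero on $B_1$. Put
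\[
J_*=W^2\nabla U-Q\ve^{N-1}\nabla_xH .
\]
Then $J_*=-Q\ve^{N-1}\nabla_xG$ for $\ve r\ge r_0$.

\begin{lem}\label{LJ}
$\|J-J_*\|_2\preceq\ve^{N-1}$.
\end{lem}

\begin{proof}
Let $\chi_1$ be a cut-off that vanishes for $r\le\ell^2$ and equals $1$ for $r\ge2\ell^2$. Put
\[
v_*=U-Q\ve^{N-2}\beta^{-2}\chi_1\,\big(H(x,\xi)-\cR(\xi)\big).
\]
Then $\|u^2\nabla v_*-J_*\|_2\preceq\ve^{N-1}$. Both $J$ and $J_*$ are tangent to the boundary, so $\nabla\cdot(J-J_*)$ is $vu^3-W^3$ minus its mean. Hence $\psi=d(v-1-\psi_0)-v_*\in\cH$ satisfies
\[
\int u^2\nabla\psi\cdot\nabla\varphi\preceq\|\varphi\|/D+\ve^{N-1}\|\nabla\varphi\|_2\preceq\ve^{N-1}\|\nabla\varphi\|_2\qquad(\varphi\in\cH).
\]
Now apply \eqref{coer} and \eqref{mT}.
\end{proof}

\section{Reduction of the eigenvalue problem}

Put $z=\sigma\lambda$. The eigenvalue problem for \eqref{uv} is $\cA_1=0$, $\cA_2=0$, where $\partial_n\phi=0$ and
\begin{align*}
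\cA_1(\phi,\psi)&=\Delta\phi-(1+\lambda)\phi+3vu^2\phi+u^3\psi,\\
\cA_2(\phi,\psi)[\varphi]&=a_z(\psi,\varphi)+2\int\frac\phi uJ\cdot\nabla\varphi+\int(3vu^2+2zvu)\phi\varphi,\qquad\varphi\in H^1(\Oe).
\end{align*}

\begin{lem}\label{Lb}
There is $k$, independent of $\ve$ and $\tau$, such that every eigenvalue with $\re\lambda\ge0$ satisfies $|\lambda|<\ell^k$.
\end{lem}

\begin{proof}
Take $\varphi=\bar\psi$ and use $\re z\ge0$ and Cauchy--Schwarz. This gives
\[
\int(u^3+|z|u^2)|\psi|^2\le C\|\phi\|_*^2\int\big(du^2|\nabla v|^2+v^2u^3+|z|v^2u^2\big)\preceq(1+|z|)\|\phi\|_*^2,
\]
because $d\int u^2|\nabla v|^2\preceq\ve^{-2N}/D$. Hence $\phi\neq0$ and $\|u^3\psi\|_{**}\preceq\|\phi\|_*$. Lemma \ref{Ls}(a) now gives $\|\phi\|_*\preceq(1+|\lambda|)^{-1/2}\|\phi\|_*$.
\end{proof}

We now treat $\lambda$ and $z$ as independent. The pair $(\lambda,z)$ is \emph{admissible} if $\re\lambda\ge-1/\ell$, $|\lambda|\le\ell^k$, and
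\[
\text{either}\quad\re z\ge0,\ |z|\le\ell^{k+1}\ve^{-N},\qquad\text{or}\quad|z|\le\ve^{-3/4}.
\]
All pairs below are admissible. In particular $(1+|z|)/D\preceq\ve^N$.

Let $\Xi=m\Theta_\Xi\in\cH$ solve $a_z(\Xi,\varphi)=b^2\int\varphi$ for all $\varphi\in\cH$. By Lemma \ref{Lm} and \eqref{mT},
\begin{equation}\label{Xi}
\|\Theta_\Xi\|\preceq\ve^N/D\preceq\ve^{3N},\qquad\|\Xi\|\preceq\ve^{-N}/D\preceq\ve^N .
\end{equation}
By \eqref{W} and \eqref{est}, we also have
\begin{equation}\label{core}
\int|u^2-b^2|\,m|\Theta|\preceq\|\Theta\|\qquad(\Theta\in\cH).
\end{equation}

\begin{lem}\label{Lc}
Given $F$ and a functional $g$ on $H^1(\Oe)$, there are unique $\phi$, $\psi=\psi_0+m\Theta$ and $c_1,\dots,c_N$ such that
\[
F+\cA_1(\phi,\psi)=\sum c_jZ_j,\qquad g+\cA_2(\phi,\psi)=0\ \text{ on }\cH,\qquad\int\phi Z_l=0\quad(0\le l\le N).
\]
Put $\cN=\|\phi\|_*+|\psi_0|+\|\Theta\|$ and $c_0=(g+\cA_2(\phi,\psi))[1]$. Then
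\begin{gather}
\cN+\sum_{j\ge1}|c_j|\preceq\|F\|_{**}+\|g\|'/D,\qquad\|\Theta\|\preceq\|g\|'/D+\ve^N\cN,\label{c1}\\
c_0=g[1-z\Xi]+O^*\big((1+|z|)\cN\big).\label{c2}
\end{gather}
\end{lem}

\begin{proof}
Lemma \ref{Ls}(b) gives
\[
\|\phi\|_*+|\psi_0|+|c|\preceq\|F\|_{**}+\ve^N\cN+\|\Theta\|.
\]
Since $\|\cA_2(\phi,\psi_0)\|'\preceq(1+|z|)\cN$, Lemma \ref{Lm} gives the second bound in \eqref{c1}. Together these give the first bound, and also unique solvability.

Test the second equation with $\Xi$, and use $a_z(m\Theta,\Xi)=b^2\int m\Theta$ and \eqref{Xi}. We obtain $b^2\int m\Theta=-g[\Xi]+O^*(\cN)$. By \eqref{core},
\[
\cA_2(\phi,\psi)[1]=zb^2\int m\Theta+O^*((1+|z|)\cN),
\]
and \eqref{c2} follows.
\end{proof}

We apply the lemma with $(F,g)=(\cA_1,\cA_2)(\phi^l,\psi^l)$ for the $N+1$ trial pairs
\[
(\phi^0,\psi^0)=(\chi\Phi_\lambda,\Psi_\lambda),\qquad(\phi^j,\psi^j)=(\chi\partial_ju,\chi\partial_jv)\quad(1\le j\le N).
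\]
Let the resulting $(c_0,\dots,c_N)$ be the $l$-th column of a matrix $\cM(\lambda,z)$. This matrix is analytic, and it is real for real $\lambda,z$. The matrix $(\int\phi^lZ_{l'})$ tends to an invertible diagonal matrix. So $\cM$ is, up to an invertible analytic factor, the effective matrix of a Grushin problem \cite{SZ}. Hence, in the admissible range, \emph{the eigenvalues are the zeros of $\det\cM(\lambda,\sigma\lambda)$, with their algebraic multiplicities.} We write $\cM'=(\cM_{ij})_{i,j\ge1}$. For $N=1$, parity gives $\cM_{01}=\cM_{10}=0$. For radial perturbations in a ball only $\cM_{00}$ is present.

\subsection{The amplitude mode}
Put $\Lambda=|\lambda|+\ve^N$ and
\[
\vartheta(z)=(N-1)bI_3+2b^2\int(1-z\Xi)+2\int\frac wuJ\cdot\nabla\Xi .
\]

\begin{lem}\label{La}
We have $\cM_{i0}\preceq\ve^N\Lambda$ for $i\ge1$, and
\[
\cM_{00}=\frac{I_3}{\mu_0}f(\lambda)+z\Big(\frac{2I_2}{\mu_0}\lambda h(\lambda)-\vartheta(z)\Big)+O^*\big(\ve^N+|z|\ve^N\Lambda\big).
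\]
\end{lem}

\begin{proof}
The weighted estimate in the proof of Lemma \ref{Ls}(a), used in $\R^N$, gives
\[
\Phi_\lambda-w\preceq|\lambda|e^{-(1-2/\ell)r}\preceq|\lambda|W.
\]
In particular $\int|\Phi_\lambda|/W\preceq1$. Up to $O^*(1/D)$ in the norm $\|\cdot\|_{**}$,
\[
F=3(W^2-w^2)\Phi_\lambda+\Psi_\lambda(W^3-w^3).
\]
At $\lambda=0$ this equals $-(W-w)^2(2W+w)$. Hence $\|F\|_{**}\preceq\ve^N\Lambda$. Next,
\[
g[\varphi]=2\int\frac{\phi^0}uJ\cdot\nabla\varphi+\int(u^3\psi^0+3vu^2\phi^0)\varphi+z\int(u^2\psi^0+2vu\phi^0)\varphi .
\]
By \eqref{est} and \eqref{sup}, the last bracket is $W^2\Psi_\lambda+2W\Phi_\lambda$ up to an error $O^*(W^2+|\Phi_\lambda|/W)/D$. Moreover $W^2\Psi_\lambda+2W\Phi_\lambda\preceq\Lambda W$. So $\|g\|'\preceq1+|z|\Lambda$, and \eqref{c1} gives $\cN+|c_i|\preceq\ve^N\Lambda$.

It remains to evaluate \eqref{c2}. By \eqref{fh},
\[
g[1]=\frac{I_3}{\mu_0}f+O^*(\ve^N)+z\Big(\frac{2I_2}{\mu_0}\lambda h+2\int W(w-W)+O^*(\ve^N\Lambda)\Big).
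\]
Test $L_0(W-w)=-b+O(b^2W)$ with $w_0$. This gives $\int w(W-w)=-b\int w_0+O(b^2)$. Also $\int(W-w)^2=b^2|\Oe|+O^*(b^2)$. By \eqref{id},
\[
2\int W(w-W)=-(N-1)bI_3-2b^2|\Oe|+O^*(b^2).
\]
Finally, \eqref{Xi} and \eqref{core} give
\[
g[\Xi]=2\int\frac wuJ\cdot\nabla\Xi-2zb^2\int\Xi+O^*(\ve^N\Lambda).
\]
Inserting these in \eqref{c2} proves the lemma.
\end{proof}

The term $\vartheta$ is absent from the NLEP. It is what destabilizes the one-dimensional spike.

\begin{lem}\label{Lt}
We always have $\vartheta\preceq\ve^N$.

(a) If $N=2$ and $\re z\ge0$, then $c\ve^2\le\re\vartheta\le|\vartheta|\le C\ve^2$.

(b) If $N=1$, then $|\vartheta|\le C\ve$, and $\vartheta=2b^2|\Oe|(1+o(1))$ for $|z|\le\ve^{-3/4}$. For each fixed $K$, uniformly in $\re z\ge0$ and $|z|\le K/\ve$,
\[
\vartheta=2b^2|\Oe|\Big(\frac{\tanh\sqrt\zeta}{\sqrt\zeta}+o(1)\Big),\qquad\zeta=\frac{zR^2}{d\ve^2}=O(\ve|z|).
\]
In particular $\re\vartheta\ge c(K)\ve$ there.
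\end{lem}

\begin{proof}
The first statement follows from \eqref{Xi}. Let $\Upsilon=1-z\Xi$ and $\re z\ge0$. Test the equation for $\Xi$ with $\bar\Xi$ and use $u\ge b$. This gives $\re\int z\Xi\ge|z|^2\int|\Xi|^2$, that is, $\re\int\Upsilon\ge\int|\Upsilon|^2$. Hence
\begin{equation}\label{Up}
\re\int\Upsilon\ge0,\qquad\int|\Upsilon|\le|\Oe| .
\end{equation}
Let $\vartheta_1$ be the last term in the definition of $\vartheta$.

(a) By \eqref{Up} it suffices to show that $\vartheta_1=o(\ve^2)$. Let $\varphi$ be radial, with $\varphi=0$ on $B_1$ and $\varphi'=wU'/W$ for $r>1$. We have $|U'|\le C/(rW^2)$. Splitting the integral at $r=\ell$ gives
\[
\sup|\varphi|\le C\int_1^\infty\frac{w\,dr}{r(w+b)^3}\le\frac C{\ell b^2}.
\]
By Lemma \ref{LJ} and \eqref{Xi}, $\vartheta_1=2\int u^2\nabla\varphi\cdot\nabla\Xi+O^*(\ve^3)$. The equation for $\Xi$, together with \eqref{core} and \eqref{Up}, gives
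\[
\Big|d\int u^2\nabla\varphi\cdot\nabla\Xi\Big|\le\sup|\varphi|\Big(b^2\int|\Upsilon|+O^*(\ve^4)\Big)\le\frac{C\ve^2}{\ell b^2}.
\]
Since $db^2\asymp\ve^4D\ge c$, we obtain $\vartheta_1=O(\ve^2/\ell)$.

(b) By Lemma \ref{LJ}, $\|wJ/u\|_2\preceq1$. So $\vartheta_1\preceq\|\nabla\Xi\|_2\preceq\ve^{3/2}$. If $|z|\le\ve^{-3/4}$, then $\|z\Xi\|\preceq\ve^{1/4}$. With \eqref{Up} this proves the first two assertions.

For $\re z\ge0$ we have $d\|\nabla\Xi\|_2^2\le\int|\Xi|$, and hence $\|z\Xi\|\le C|\zeta|$. So, as a function of $x$, $\Upsilon$ is bounded in $H^1(-R,R)$. Away from $x=0$ we have $u/b\to1$, and $b/(d\ve^2)\to0$. Along a sequence on which $\zeta$ converges, every limit of $\Upsilon$ therefore solves
\[
R^2\Upsilon_{xx}=\zeta\Upsilon\quad(x\ne0),\qquad\Upsilon(0)=1,\qquad\Upsilon_x(\pm R)=0.
\]
The mean of this solution is
\[
\frac{\tanh\sqrt\zeta}{\sqrt\zeta}=\sum_{n\ge0}\frac2{\zeta+(n+\frac12)^2\pi^2},
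\]
which has positive real part.
\end{proof}

\subsection{The translation modes}
Put $\varrho=|\lambda|+(|z|+\ve^N)/d$.

\begin{lem}\label{Ltr}
We have
\[
k_0\cM'=-\Big(k_0\lambda+\frac{k_1z}d\Big)\mathrm{Id}-\frac{\ve p_\ve Q}{2d}\nabla^2\cR(\xi)+O^*(\ve^{1/2}\varrho).
\]
If $N=2$, then $\cM_{0j}\preceq(\ve^{-1}+|z|)\varrho$ for $j\ge1$.
\end{lem}

\begin{proof}
Differentiate the steady equations. For the $j$-th trial pair this gives $F=-\lambda\chi\partial_ju+[\Delta,\chi]\partial_ju$ and $g=g_1+zg_2$, where
\begin{align*}
g_1[\varphi]&=\int J_j\nabla\chi\cdot\nabla\varphi+J\cdot\partial_j(\varphi\nabla\chi),\\
g_2[\varphi]&=\int\partial_j(W^2)\varphi-\int(vu^2-W^2)\partial_j(\chi\varphi).
\end{align*}
By \eqref{est} and \eqref{sup}, $\|F\|_{**}\preceq|\lambda|+\ve/D$, $\|g_1\|'\preceq\ve$ and $\|g_2\|'\preceq\ve^{1-N/2}$. So the correction $(\phi,\psi)$ of Lemma \ref{Lc} satisfies
\begin{equation}\label{Ntr}
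\cN\preceq|\lambda|+\frac{\ve+|z|\ve^{1-N/2}}D\preceq\min(1,\varrho/\ve),\qquad\|\Theta\|\preceq\ve^{1+N/2}+\ve^N\cN .
\end{equation}

Test the first equation with $\partial_iW$. Since $\int\phi Z_i=0$, the term $\lambda\int\phi\,\partial_iW$ is $O^*(\ve^N|\lambda|)$. The other terms containing $\phi$, and the error made in replacing $u^3$ by $W^3$, are $O^*(\cN/D)$. Lemma \ref{Ld}(c) then gives
\[
k_0\cM_{ij}=-k_0\lambda\delta_{ij}+\int u^2\nabla\psi\cdot\nabla\Gamma_i+O^*(\ve|\lambda|+\ve^2\cN).
\]
Test the second equation with $\Gamma_i$. By Lemma \ref{Ld}(b),
\[
d\int u^2\nabla\psi\cdot\nabla\Gamma_i=-g[\Gamma_i]+O^*\big(\ve^{N/2-1}\cN+|z|\cN+|z|\ve^{-1}\|\Theta\|\big).
\]
We have $|z|/d\preceq\ve^2$. By \eqref{Ntr}, the error divided by $d$ is therefore $O^*(\ve^{1/2}\varrho)$. Also $g_2[\Gamma_i]=k_1\delta_{ij}+O^*(\ve)$.

To compute $g_1[\Gamma_i]$, replace $J$ by $J_*$. By Lemma \ref{LJ} the error is $O^*(\ve^{1+N/2}p_\ve)$. Pass to the variable $x$ and let
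\[
\tilde G=\chi\,\partial_{x_j}G+\partial_{\xi_j}G.
\]
This function is smooth and satisfies the Neumann condition. Near $\xi$ it equals $(\partial_{x_j}+\partial_{\xi_j})H$, and $\Delta_x\tilde G=[\Delta_x,\chi]\partial_{x_j}G$. Integration by parts, Lemma \ref{Ld}(a) and Green's formula show that the main term of $g_1[\Gamma_i]$ is
\[
\ve p_\ve Q\int_\Omega(-\Delta_x\tilde G)\,\partial_{\xi_i}G\,dx=\ve p_\ve Q\,\partial_{x_i}\tilde G(\xi)=\tfrac12\ve p_\ve Q\,\partial_i\partial_j\cR(\xi).
\]
The last step uses the symmetry of $H$. This proves the formula for $\cM'$.

Now let $N=2$, so that $d\asymp D$ and $\cN\preceq\varrho+\ve/D$. Since $\nabla\cdot J=vu^3-\kappa b$,
\[
g_1[1]=-\int(vu^3-W^3)\partial_j\chi\preceq\ve/D .
\]
By \eqref{sup} and \eqref{Xi}, we also have $g_2[1]\preceq1/(\ve D)$, $g_1[\Xi]\preceq1/(\ve D)$ and $g_2[\Xi]\preceq\ve/D$. Inserting these bounds in \eqref{c2} gives the estimate for $\cM_{0j}$.
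\end{proof}

Suppose that $\nabla^2\cR(\xi_0)$ is positive definite. This is always so for $N=1$, where $\cR''=1/R$. If $z=\sigma\lambda$ and $\re\lambda\ge0$, Lemma \ref{Ltr} shows that $\cM'$ is invertible with $(\cM')^{-1}=O(1/\varrho)$. The same holds whenever $|\lambda|\ge\ve$ and $|z|\le\ve^{-3/4}$. In both cases the eigenvalues are the zeros, on $z=\sigma\lambda$, of the Schur complement
\[
E=\cM_{00}-\sum_{i,j\ge1}\cM_{0j}(\cM'^{-1})_{ji}\cM_{i0}.
\]
By Lemmas \ref{La} and \ref{Ltr},
\begin{equation}\label{E}
E=\frac{I_3}{\mu_0}f(\lambda)+z\Big(\frac{2I_2}{\mu_0}\lambda h(\lambda)-\vartheta(z)\Big)+O^*\big(\ve+|z|\ve^N\Lambda\big).
\end{equation}
For radial perturbations in a ball we take $E=\cM_{00}$, and no upper bound on $D$ is used.

A bound $\tau\le K\ve^{-2}$ is the same as a bound $\sigma\le K'\ve^{N-2}$. In that range, Lemma \ref{Lb} shows that all eigenvalues with $\re\lambda\ge0$ are admissible. Note also that $\tta=(1+o(1))\,\ve^N\tau I_2/(\gamma_0|\Omega|)$, where the factor $1+o(1)$ does not depend on $\tau$.

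\section{The stability of the spike in the two-dimensional case}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Put
\[
\lambda=\frac{\ve p_\ve Q}{2(dk_0+k_1\sigma)}\,\hat\lambda,
\]
with $\hat\lambda$ in a bounded set. Whatever the value of $\sigma$, we have $\lambda\preceq\ve^2$, $z\preceq\ve^2$ and $\varrho\le C\ve p_\ve/d$. Hence $\cM_{00}=I_3+o(1)$. By Lemmas \ref{La} and \ref{Ltr},
\[
\cM'-\cM_{00}^{-1}(\cM_{i0}\cM_{0j})_{i,j}=-\frac{\ve p_\ve Q}{2dk_0}\big(\hat\lambda\,\mathrm{Id}+\nabla^2\cR(\xi_0)+o(1)\big).
\]
The Hessian has a negative eigenvalue. By Rouch\'e's theorem, $\det\cM$ has a zero with $\re\hat\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) for $\tau\le K\ve^{-2}$]
Here $\tta$ is bounded, and \eqref{E} reads $\mu_0E/I_3=\cF+O^*(\ve)$.

Suppose that $|\tta-\tta_*|\ge\ell^{-2}$. By Proposition \ref{NL}(b), $|\cF|\ge c\ell^{-2}$ on the boundary of the half-disc $\{\re\lambda>0,\ |\lambda|<\ell^k\}$. By Rouch\'e's theorem, $E$ has no zero in the closed half-disc if $\tta<\tta_*$. It has exactly two, both interior, if $\tta>\tta_*$.

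Now let $\tta$ be complex with $|\tta-\tta_*|\le2\ell^{-2}$. In the disc $|\lambda-i\omega_*|<1/\ell$, the function $E$ has exactly one zero $\lambda_\ve(\tta)$. It is analytic in $\tta$ and lies within $O^*(\ve)$ of the zero of $\cF$. By Cauchy's estimate, $d\re\lambda_\ve/d\tta\ge c$ for real $\tta$ with $|\tta-\tta_*|\le\ell^{-2}$. For such $\tta$, we have $|\cF|\ge c/\ell$ in the closed right half-plane outside this disc and its conjugate, so there are no other zeros. Thus $\re\lambda_\ve$ changes sign exactly once, at $\tta=\tta_*+o(1)$.
\end{proof}

\section{The stability of the spike in the one-dimensional case}

\begin{proof}[Proof of Theorem \ref{T3} for $\tau\le K\ve^{-2}$]
Here $I_2=4$, $I_3=\sqrt2\pi$ and $\tta\le C/\ve$. By \eqref{E},
\begin{equation}\label{E1}
\frac{3E}{I_3}=3+2\lambda+2\tta\lambda^2h(\lambda)-\frac34\tta\lambda\vartheta+O^*\big(\ve+\tta|\lambda|\ve\Lambda\big).
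\end{equation}
If $\tta$ stays bounded, Proposition \ref{NL}(a) shows that there is no zero with $\re\lambda\ge0$. Put
\[
T=\frac32b^2|\Oe|\,\tta=(1+o(1))\frac{3\pi^2\alpha_0^2}{\gamma_0^3R^2}\,\ve^2\tau,\qquad T_*=2-\frac{\pi^2}{12},\qquad\lambda=\tta^{-1/2}\hat\lambda .
\]
Let $\tta\to\infty$ with $\hat\lambda$ and $T$ bounded. Then $|z|\le C\ve^{-1/2}$. By Lemma \ref{Lt}(b) and Proposition \ref{NL}(a), \eqref{E1} becomes
\begin{equation}\label{E2}
\frac{3E}{I_3}=3+\frac32\hat\lambda^2+\tta^{-1/2}\Big((2-T)\hat\lambda+\frac{\pi^2}{24}\hat\lambda^3+o(1)\Big).
\end{equation}

\medskip\noindent{\bf Claim 1:} Along any sequence of zeros $\lambda=i\omega$ with $\omega>0$ and $\ve\to0$, we have $\hat\lambda\to i\sqrt2$ and $T\to T_*$.

We know that $\tta\to\infty$. Since $\tta|\vartheta|\le C$, the real part of \eqref{E1} gives
\[
2\tta\omega^2\big(\re h(i\omega)+o(1)\big)=3+O(\omega)+o(1).
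\]
As $\re h\ge\frac34$, this forces $\omega\to0$, and then $\tta\omega^2\to2$. The imaginary part of \eqref{E2} now gives $2-T-\pi^2/12\to0$.

\medskip\noindent{\bf Claim 2:} For $T$ in a compact subset of $\{\re T>0\}$, there is exactly one zero near $\hat\lambda=i\sqrt2$, and it satisfies
\begin{equation}\label{root}
\hat\lambda=i\sqrt2+\tta^{-1/2}\Big(\frac{T-T_*}3+o(1)\Big).
\end{equation}

Here $|\tta|\asymp1/\ve$, so bounded values of $\hat\lambda$ give admissible pairs with $|z|\le\ve^{-3/4}$. The claim follows from \eqref{E2} and Rouch\'e's theorem.

\medskip
The term $o(1)$ in \eqref{root} is analytic in $T$, so its derivative also tends to zero. Hence for real $T$ the zero \eqref{root} crosses the imaginary axis exactly once. It does so transversally, from left to right, at $T=T_*+o(1)$. By Claim 1 there is no other crossing, and $\lambda=0$ is never a zero. So the number of unstable eigenvalues is $0$ before this crossing and $2$ after it. The relations $T\to T_*$ and $\tta\omega_h^2\to2$ give the limits in Theorem \ref{T3}.
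\end{proof}

\section{Instability for all larger reaction times}

We now complete the proofs of Theorems \ref{T2}(ii) and \ref{T3}. Sections 6 and 7 apply for every fixed $K$. So it is enough to find $K_4$ such that the spike is unstable for all $\sigma\ge K_4\ve^{N-2}$. For small $\lambda$, \eqref{E} and Proposition \ref{NL} give
\begin{equation}\label{E3}
E=I_3+O(\lambda)+O^*(\ve)+z\big[a\lambda^N+O(\lambda^{N+1})-\vartheta(z)+O^*(\ve^N\Lambda)\big],
\end{equation}
with a constant $a>0$. We choose large constants $K_1,K_2,K_3,K_4$ in this order.

\medskip\noindent{\bf Claim 1:} If $\sigma\ge K_2\ve^{-N-1}$, there is a positive eigenvalue.

Take $z=K_1\ve^{-N}$. By Lemma \ref{Lt}, $z\vartheta(z)\ge c\sqrt{K_1}$, and we fix $K_1$ so that this is at least $4I_3$. The corresponding $\lambda=z/\sigma$ is at most $K_1\ve/K_2$. So $az\lambda^N\le I_3$ if $K_2$ is large, and then $E<0$ at this point. At $\lambda=0$ we have $E>0$. Since $E$ is real and continuous in between, it has a positive zero.

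\medskip
For $K_4\ve^{N-2}\le\sigma\le K_2\ve^{-N-1}$, consider the half-disc
\[
\mathcal U_\sigma=\{\re\lambda>0,\ |\lambda|<K_3\sigma^{-1/(N+1)}\}.
\]
On its closure $|z|\le K_3K_2\ve^{-N}$, and $\lambda$ is as small as we wish once $K_4$ is large and $\ve$ is small.

\medskip\noindent{\bf Claim 2:} $E$ has no zero on $\partial\mathcal U_\sigma$.

On the arc, $|az\lambda^N|=aK_3^{N+1}$, $|z\vartheta|\le CK_2K_3$ and $|z|\ve^N\Lambda\le C(K_2,K_3)\ve$. So $E\neq0$ there if $K_3$, and then $K_4$, is large. Also $E\neq0$ at $\lambda=0$. Suppose that $E=0$ at $\lambda=i\omega$ with $\omega>0$.

If $N=2$, then \eqref{E3} gives
\[
\frac{I_3+O(\omega)+o(1)}{i\sigma\omega}=a\omega^2+\vartheta+O(\omega^3)+o(\omega^2+\ve^2).
\]
By Lemma \ref{Lt}(a), the right side has real part at least $c(\omega^2+\ve^2)$ and modulus at most $C(\omega^2+\ve^2)$. The argument of the left side is arbitrarily close to $-\pi/2$ when $K_4$ is large. This is a contradiction.

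If $N=1$, then $|z|\ge\ve^{-1/4}$, since otherwise \eqref{E3} gives $E=I_3+o(1)$. The real part of $E/z=0$ yields
\[
\re\vartheta\le C(\sigma^{-1}+\omega^2)+o(\ve)\le\big(CK_3^2/K_4+o(1)\big)\ve .
\]
By Lemma \ref{Lt}(b), $\re\vartheta\ge c(K_2K_3)\,\ve$. This is a contradiction for large $K_4$, and the claim is proved.

\medskip
By Claim 2, the number of zeros in $\mathcal U_\sigma$ does not depend on $\sigma$ in this range. It is positive at $\sigma=K_4\ve^{N-2}$. For $N=1$ this follows from \eqref{root}, since then $T>T_*+1$. For $N=2$, \eqref{E3} and Rouch\'e's theorem give zeros close to $(I_3/a\sigma)^{1/3}e^{\pm i\pi/3}$; these are the zeros found in \cite{BMW}. Together with Claim 1, this proves instability for all $\sigma\ge K_4\ve^{N-2}$. Theorems \ref{T2} and \ref{T3} are proved.\qed

\section{Appendix: The computation of the moments}

From the definition of $h$ and \eqref{id},
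\[
h(0)=\frac{2-N}4\mu_0,\qquad h'(0)=\frac{\mu_0\|w_0\|_2^2}{I_2}-\frac{2-N}4 .
\]

\subsection*{One dimension}
Here $w=\sqrt2\sech y$ and $\int y^2\sech^2y=\pi^2/6$. The identity $(\sech^2)''=4\sech^2-6\sech^4$ gives $\int y^2\sech^4y=\pi^2/9-2/3$. Hence
\[
4\|w_0\|_2^2=\int y^2w'^2=2\int y^2(\sech^2y-\sech^4y)=\frac43+\frac{\pi^2}9,
\]
and so $h'(0)=\pi^2/48$. (The appendix of \cite{BMW} has $8/3$ in place of $4/3$. This does not affect the sign that is needed there.)

\subsection*{Two dimensions: proof of \eqref{mom}}
Since $L_0w=2w^3$ and $I_4=2I_2$,
\[
\nu_1=\frac{\langle w,(\mu_0-L_0)w\rangle}{I_2}=\mu_0-4,\qquad\nu_2=\frac{\langle-L_0w,(\mu_0-L_0)w\rangle}{I_2}=\frac{4I_6}{I_2}-4\mu_0 .
\]
Comparing $f'(0)=2-3\int\rho\,d\nu$ with $f'(0)=-1+3\mu_0\langle w^2,w_0\rangle/I_3=-1+\mu_0/2$ gives $\int\rho\,d\nu=1-\mu_0/6$.

Let $S_k=\int r^2w^k$ and $S_*=\int r^2|\nabla w|^2$. Testing the equation for $w$ with $r^2w$ and with $r^3w'$ gives
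\[
S_*=2I_2-S_2+S_4,\qquad S_*=2S_2-S_4 .
\]
Hence $3S_2=2I_2+2S_4$ and $\|w_0\|_2^2=\frac14(S_*-I_2)=S_2/8$. The function $y_1w$ is orthogonal to $Z_0$, so
\[
0\ge\langle L_0(y_1w),y_1w\rangle=S_4-I_2.
\]
Thus $S_2\le\frac43I_2$, and $\nu_{-1}=\mu_0\|w_0\|_2^2/I_2\le\mu_0/6$.

Finally, $L_0w^2=w^2+w^4+2|\nabla w|^2$ and $3\int w^2|\nabla w|^2=I_6-I_4$. So $\langle w^2,L_0w^2\rangle=\frac13I_4+\frac53I_6$. Also $I_2^2\le I_1I_3=I_3^2$. By Bessel's inequality for the spectral measures,
\[
M\le\frac{I_2}{I_3^2}\langle w^2,(\mu_0-L_0)w^2\rangle\le2\mu_0-\frac23-\frac{5I_6}{3I_2}=\frac{8+4\nu_1-5\nu_2}{12}.
\]

\end{document}
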